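\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Branching with selection and mutation:\\ Growth and waves without a Malthusian parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study branching processes with selection and mutation in the condensation phase, where there is no Malthusian parameter. The Bianconi--Barab\'asi tree is an example. For \emph{every} bounded fitness distribution in this phase, the population size divided by a deterministic function converges almost surely along subsequences, with limits that are positive on survival. In continuous time the largest families always obey Zipf's law. For a standard class of distributions of Gumbel type we identify all limits in discrete time. They form a circle, so that the Kesten--Stigum limit is replaced by a random periodic function and no Seneta--Heyde norming exists. For this class we also decide a conjecture of Park, Krug and M\"orters: the condensate converges almost surely to a Gaussian travelling wave if and only if the square root of the hazard rate of the fitness distribution is integrable.
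\end{abstract}

\section{Introduction}

This paper is about populations in which fitter individuals have more children and mutants draw a new fitness at random. The parameters are a mutation probability $\beta$ and a fitness distribution $\mu$ on $(0,\infty)$, with tail function $G(f)=\mu((f,\infty))$ and finite essential supremum~$a$. The population starts with one mutant. Mutants receive independent fitnesses with law $\mu$, and all other children inherit the fitness of their parent. A \emph{family} consists of a mutant and its non-mutated descendants. We treat two models.
\begin{itemize}
\item In the \emph{discrete model} generations do not overlap. An individual of fitness $f$ has a random number of children, whose law depends measurably on $f$, has mean $f$, and has variance bounded uniformly in $f$. Each child is independently a mutant with probability $\beta\in(0,1)$. For Poisson offspring this is the multiple mutant model of \cite{PKTM,PKM}. We assume $\gamma:=\log((1-\beta)a)>0$ and put
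$$r=\log((1-\beta)f),\qquad \omega=1-\beta\int\frac{a}{a-f}\,\mu(df).$$
\item The \emph{continuous model} is the reinforced branching process of \cite{DMM}. Here $a=1$, and $\beta,\gamma\in(0,1]$ satisfy $\beta+\gamma\ge1$. Individuals are immortal and have birth events at rate~$f$. An event produces a mutant with probability $\beta$, a non-mutant with probability $\gamma$, and both with probability $\beta+\gamma-1$. For $\beta=\gamma=1$ the family sizes are the degrees in the Bianconi--Barab\'asi tree \cite{BB}. We put
$$r=\gamma f,\qquad \omega=1-\frac{\beta}{\beta+\gamma}\int\frac{\mu(df)}{1-f}.$$
\end{itemize}
In both models a family of fitness $f$ has mean size $e^{ru}$ at age $u$, and $\gamma$ is the supremum of the growth rates $r$. Let $X(t)$ be the population size at time $t$.
\medskip

If $\omega<0$, the families form a general branching process with a Malthusian parameter. Such a process, divided by a deterministic function, converges under mild conditions to a limit that is positive on survival. This is the content of the theorems of Kesten--Stigum and Seneta--Heyde type in \cite{Nerman,Cohn}. \textbf{Throughout this paper we assume $\omega>0$}, which in particular implies $\mu\{a\}=0$. Then there is no Malthusian parameter, and a proportion $\omega$ of the population, the \emph{condensate}, has fitness tending to $a$, as in Kingman's deterministic model \cite{Kingman}. See \cite{BCDR,DMM}.
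\medskip

Much less is known in this phase. Dereich, Mailler and M\"orters \cite{DMM} show that $\log X(t)\sim\gamma t$ in the continuous model, and they find a Poisson limit for the largest families when $G$ varies regularly at~$a$. They leave open the precise growth, the shape of the condensate and the behaviour for other tails. Mailler, M\"orters and Senkevich \cite{MMS} study the largest families for tails of Gumbel type, but assume Malthusian growth. Wave shapes were found for deterministic models \cite{PK,DM} and for a network with prescribed normalisation \cite{Dereich}. Park, Krug and M\"orters \cite{PKM} obtain a Gaussian wave for unbounded distributions of Gumbel type, in a simplified model with deterministic mutant fitnesses, and conjecture almost sure convergence to such a wave in the full model. In their Section~8 they conjecture the same behaviour for bounded distributions of Gumbel type in the condensation phase, and ask whether the offspring law matters.
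\medskip

Our first two theorems need no assumption on $\mu$ beyond $\omega>0$. Theorem~\ref{T1} shows that the Seneta--Heyde theorem remains true along subsequences, and Theorem~\ref{T2} gives a universal limit law for the largest families. The other two theorems are best introduced by an example. In the discrete model let
\begin{equation}\label{example}
G(f)=\exp\big(-(a-f)^{-\rho}\big)\quad\text{for $f$ near $a$, where $\rho>0$.}
\end{equation}
By Theorem~\ref{T3}, the condensate converges almost surely to a Gaussian wave if $\rho<1$. If $\rho\ge1$, there are arbitrarily late times at which one family holds almost the whole condensate. By Theorem~\ref{T4}, for every $\rho>0$ there is a deterministic function $b$ with $\gamma t-\log b(t)\sim(\rho+1)(t/(a\rho))^{\rho/(\rho+1)}$ such that
$$\frac{X(t)}{b(t)}-W\Big(\frac{\log\log t}{\log(1+1/\rho)}\Big)\longrightarrow0\quad\text{in probability.}$$
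Here $W$ is a \emph{random periodic function}, and no other choice of $b$ removes the oscillation.
\medskip

Section~2 contains the precise statements and Section~3 the ideas behind them. After preparations in Section~4, we prove Theorems~\ref{T1} and~\ref{T2} in Section~5. Section~6 locates the condensate for tails of Gumbel type. This is used to prove Theorem~\ref{T3} in Section~7 and Theorem~\ref{T4} in Section~8. Section~9 lists what remains open.

\section{Main results}

Time runs through $\T=\{0,1,2,\dots\}$ or $\T=[0,\infty)$. Let $p_s>0$ be the survival probability, which equals one in the continuous model. We write $\Psi(f,t)$ for the proportion of individuals at time $t$ with fitness at most $f$, and $Z_{(1)}(t)\ge Z_{(2)}(t)\ge\cdots$ for the ranked family sizes. Define $b(t)>0$ by
\begin{equation}\label{defb}
\E\Big[\frac{X(t)}{X(t)+b(t)}\Big]=\frac{p_s}2 .
\end{equation}

\subsection{Arbitrary fitness distributions}

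\begin{theorem}\label{T1}
In both models, every sequence of times tending to infinity has a subsequence along which $X(t)/b(t)$ converges almost surely. Every such limit $W$ is positive and finite almost surely on survival, and satisfies
\begin{equation}\label{fixed}
W=\sum_i e^{-\gamma\tau^{(i)}}W^{(i)}.
\end{equation}
The sum runs over the mutant children of the first family, $\tau^{(i)}$ are their birth times, and $W^{(i)}$ are the corresponding limits for the processes they initiate.
\end{theorem}

\begin{theorem}\label{T2}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. In the continuous model, as $t\to\infty$,
$$\Big(\frac{Z_{(k)}(t)}{Z_{(1)}(t)}\Big)_{k\ge1}\longrightarrow\Big(\frac{\Gamma_1}{\Gamma_k}\Big)_{k\ge1}$$
in the sense of finite-dimensional distributions. The same holds for the ranked degrees of the Bianconi--Barab\'asi tree with $N$ vertices, as $N\to\infty$.
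\end{theorem}

For regularly varying tails the limit in Theorem~\ref{T2} follows from the Poisson limit in \cite{DMM}. Here $\mu$ need not lie in any domain of attraction, and may for instance be purely atomic.

\subsection{Tail functions}

Let $m=-\log G$, so that $m'$ is the hazard rate. Our assumption of Gumbel type is the following.
\begin{description}
\item[(G)] In a left neighbourhood of $a$ the function $m$ is twice continuously differentiable with $m'>0$, and
$$\lim_{f\uparrow a}\frac{m(f)m''(f)}{m'(f)^2}=\varkappa\in[1,\infty),\qquad \lim_{f\uparrow a}\frac{m(f)\log m(f)}{m'(f)}=0.$$
\end{description}
This is essentially Assumption (A5) of \cite{MMS}, with an extra logarithm in the second limit. That limit is automatic if $\varkappa>1$. It also holds whenever it exists, because $(m^{-1})'$ is integrable. Examples are \eqref{example}, with $\varkappa=1+1/\rho$, and all $m$ that are iterated exponentials of $(a-f)^{-\rho}$, with $\varkappa=1$.
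\medskip

We call $m(f)$ the \emph{level} of the fitness $f$, and write $r(y)$ for the growth rate at level $y$. Fix a large integer $y_*$. Define $F$ on $[y_*,\infty)$ and $\sigma$ on $[0,\infty)$ by
\begin{equation}\label{defF}
F(y)=\frac{r(y)^2}{r'(y)\,r(\sigma(y))},\qquad
\sigma(x)=\begin{cases}y_*,&x\le r(y_*)/r'(y_*),\\ F^{-1}(x),&\text{otherwise.}\end{cases}
\end{equation}
Lemma~\ref{Ldet} shows that this recursion is well posed. Put
$$T(x)=\int_0^x\frac{dz}{r(\sigma(z))},\qquad H=T^{-1},\qquad y_t=\sigma(H(t)),$$
$$v(t)=m^{-1}(y_t),\qquad \s(t)=m''(v(t))^{-1/2}.$$
Finally let $\vartheta$ be a continuous, strictly increasing function with $\vartheta(F(x))=\vartheta(x)+1$. The \emph{phase} of the time $t$ is $\theta(t)=\vartheta(H(t))\bmod 1$.

\subsection{Statement of theorems for the Gumbel type}

Let $\Upsilon$ be the standard normal distribution function. The condensate forms a Gaussian wave if
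\begin{equation}\label{wave}
\lim_{t\to\infty}\Psi\big(v(t)+z\s(t),t\big)=1-\omega+\omega\Upsilon(z)\qquad\text{for all }z\in\R.
\end{equation}

\begin{theorem}\label{T3}
Assume {\bf(G)}. Then $v(t)\to a$ and $\s(t)=o(a-v(t))$, and in both models the following holds almost surely on survival.
\begin{itemize}
\item[(a)] If $\int^a\sqrt{m'(f)}\,df<\infty$, then \eqref{wave} holds and $Z_{(1)}(t)/X(t)\to0$.
\item[(b)] If $\int^a\sqrt{m'(f)}\,df=\infty$, then $\limsup_{t\to\infty}Z_{(1)}(t)/X(t)=\omega$, and \eqref{wave} fails for every choice of the functions $v$ and $\s$.
\end{itemize}
In either case \eqref{wave} holds in probability on survival.
\end{theorem}

\begin{theorem}\label{T4}
Assume {\bf(G)}.
\begin{itemize}
\item[(a)] In both models, $\log X(t)=H(t)+O(\log^2t)$ almost surely on survival.
\item[(b)] In the discrete model there is a process $(W(\theta)\colon\theta\in\R/\Z)$, continuous in probability, with each $W(\theta)$ positive and finite on survival, such that
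$$X(t)/b(t)-W(\theta(t))\longrightarrow0\quad\text{in probability.}$$
For $\theta\ne\theta'$ the variables $W(\theta)$ and $W(\theta')$ are not deterministic multiples of each other. Consequently there is no deterministic $\tilde b$ for which $X(t)/\tilde b(t)$ converges in probability to a finite limit that is not identically zero.
\end{itemize}
\end{theorem}

\begin{remark}\rm
In Example~\eqref{example} we have $\log F(x)=\varkappa\log x+O(1)$. We can then define $\vartheta$ by $\varkappa^{\vartheta(x)}=\lim_k\varkappa^{-k}\log F^k(x)$, where $F^k$ is the $k$th iterate. This gives $\vartheta(H(t))=\log\log t/\log\varkappa+o(1)$, as used in the introduction.
\end{remark}

\begin{remark}\rm
The expectation $\E\sum_ie^{-\lambda\tau^{(i)}}$ is smaller than one for $\lambda\ge\gamma$ and infinite for $\lambda<\gamma$. So the smoothing equation \eqref{fixed} has no characteristic exponent. When one exists, solutions that are functions of the tree are unique up to a constant factor under the conditions of \cite{ABM}. Theorem~\ref{T4} gives a whole circle of such solutions.
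\end{remark}

\section{Heuristic guide to Theorems~\ref{T3} and~\ref{T4}}

Nothing in this section is used in the proofs. Suppose that the population reaches size $e^y$ at time $T(y)$. One mutant in $e^y$ has level above $y$, so this level first appears around time $T(y)$. Its family needs a further time $x/r(y)$ to reach size $e^x$. We therefore expect
$$T(x)\approx\min_y\{T(y)+x/r(y)\}.$$
If the minimum is at $y=\sigma(x)$, then $T'(x)=1/r(\sigma(x))$ and the first order condition is $x=F(y)$. Related recursions appear in \cite{PKTM,OR}.
\medskip

Near its minimum the expression in braces is quadratic on the scale $w=\sqrt{y/\varkappa}$, which explains the Gaussian shape. The relevant families grow faster than the population did at their birth, by the factor $1+\delta=r(y)/r(\sigma(y))$. Their sizes therefore have a Pareto tail of index $1/(1+\delta)$, just below one. A sum of such terms obeys a weak law of large numbers, but with probability of order $\delta$ one term dominates. The wave meets fresh families each time it has advanced by $w$. So almost sure convergence should hold exactly when $\int(\delta/w)\,dy<\infty$, and this turns out to be the condition of Theorem~\ref{T3}.
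\medskip

Finally, the population size at time $T(x)$ depends only on the size near time $T(\sigma(x))$. A fluctuation is handed down along the orbit $x,F(x),F^2(x),\dots$ and hardly affects other orbits. Each orbit gets its own limit, and the orbits form a circle.

\section{Preparations}

The letters $c,C$ denote positive finite constants that change from line to line. In almost sure statements they may depend on the outcome, as may the constants implied by $O(\cdot)$.
\medskip

The \emph{history} of a family consists of its fitness, its size as a function of its age, and the ages at which it produces mutants. We call each such mutant birth a \emph{slot}. We construct the process from an i.i.d.\ sequence of histories, giving the $n$th history to the $n$th family founded. In the discrete model, the slots of one generation are filled in an independent, uniformly random order. The $n$th family has fitness $f_n$, growth rate $r_n$, birth time $\tau_n$ and size $Z_n(t)$, and $M(t)$ is the number of families born by time $t$. In the discrete model, $K_n(t)$ denotes $(1-\beta)/\beta$ times the number of slots of family $n$ in generation $t$.

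Let $\cG_n$ be generated by the first $n$ histories, so that $\tau_n$ is $\cG_{n-1}$-measurable. The \emph{clan} of a slot consists of the mutant born there and all its descendants. For $S\in\T$ let $\cC_S$ be the set of slots after time $S$ that belong to families born by time $S$. Given $\cG_{M(S)}$, the clans of the slots $i\in\cC_S$ are independent copies of the whole process, started at the times $\tau^{(i)}$ of the slots \cite{Nerman,Jagers}. We mark quantities belonging to these copies by the superscript $(i)$.

\begin{lemma}\label{Lfam}
Let $\bar r_n=\max\{r_n,\frac34\gamma\}$ and $\xi_n=\lim_ue^{-\bar r_nu}Z_n(\tau_n+u)$. There is a function $\xi_n^*\ge1$ of the $n$th history with $\E[(\xi^*_n)^2\,|\,f_n]\le C$ such that, for all $u\in\T$,
$$Z_n(\tau_n+u)\le\xi_n^*e^{\bar r_nu},\qquad\text{and}\qquad|e^{-r_nu}Z_n(\tau_n+u)-\xi_n|\le\xi_n^*e^{-\gamma u/8}\quad\text{if }r_n\ge\tfrac34\gamma.$$
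The same bounds hold for $K_n$. Given $f_n$ with $r_n\ge\frac34\gamma$, the variable $\xi_n$ has mean one, and with probability at least $c$ the family is \emph{steady}, meaning that $Z_n(\tau_n+u)\ge\frac12e^{r_nu}$ for all $u$.
\end{lemma}

\begin{proof}
Consider a family of rate $r$ born at time zero. If $r\ge\gamma/2$, then $e^{-ru}Z(u)$ is a martingale of mean one, whose $L^2$-distance from its limit and from $e^{-ru}K(u)$ is at most $Ce^{-ru/2}$. Apply Doob's inequality on each unit interval and sum. If $r<\gamma/2$, sum the bound $\E[Z(u)^2+K(u)^2]\le C(1+u)e^{\gamma u}$ instead, using in continuous time that $Z$ is monotone. Stopping the martingale when it falls below $\frac12$ gives $1\le\frac12+\E[\xi;\text{steady}]$. The last claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{Lmacro}
Almost surely on survival, $X(t)/M(t)$ converges to a positive constant, $M(t+u)/M(t)\to e^{\gamma u}$ locally uniformly in $u\in\T$, and the empirical fitness distribution converges weakly to a law with an atom of mass $\omega$ at $a$.
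\end{lemma}

\begin{proof}
For the continuous model, Theorem~2.1 and Remark~1 of \cite{DMM} give the weak limit. They also show that $M/X\to\beta/(\beta+\gamma)$ and that the mean fitness tends to $\gamma/(\beta+\gamma)$. So $M$ jumps at rate $(\gamma+o(1))M$. It is thus a standard Yule process run at speed $\gamma+o(1)$, which gives the ratio limit.

In the discrete model, survival implies almost surely that there are infinitely many families. Some are steady, so $X(t)$ grows at least exponentially. Let $\mathbf X_t$ be the counting measure of the fitnesses in generation $t$. By Chebyshev's inequality and the conditional Borel--Cantelli lemma, the mutants in generation $t$ have number $\sim\beta X(t)$ and total fitness $\sim\beta X(t)\int f\,d\mu$. In the same way, when tested against continuous functions,
$$\mathbf X_{t+1}(df)=(1-\beta)f\,\mathbf X_t(df)+\beta X(t+1)\mu(df)+o(X(t)).$$
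In particular $X(t+1)/X(t)$ is bounded away from zero and infinity. Any sequence $t_k\to\infty$ therefore has a subsequence along which $e^{-\gamma j}\mathbf X_{t_k+j}/X(t_k)$ converges for each $j\in\Z$, to a measure $\mathbf x_j$ of mass $z_j>0$. These measures satisfy $\mathbf x_j=(f/a)\mathbf x_{j-1}+\beta z_j\mu$, and hence
$$\mathbf x_j=\beta\sum_{i<J}z_{j-i}(f/a)^i\mu+(f/a)^J\mathbf x_{j-J}.$$
Put $q_i=\int(f/a)^i\,d\mu=e^{-o(i)}$. As $\beta q_iz_{-i}\le z_0$, the last term converges, as $J\to\infty$, to a point mass at $a$. Its weight $\omega'$ does not depend on $j$, because $\mu\{a\}=0$. Thus
$$z_j=\beta\sum_{i\ge0}q_iz_{j-i}+\omega',\qquad\text{where }\beta\sum_{i\ge0}q_i=1-\omega.$$
Suppose that $\lambda:=\limsup e^{-\gamma}X(t+1)/X(t)>1$, and choose $t_k$ so that $z_1=\lambda z_0$. Then
$$0=\beta\sum_iq_i(\lambda z_{-i}-z_{1-i})+(\lambda-1)\omega',$$
and all terms are nonnegative. Hence $\omega'=0$, $z_{-i}=\lambda^{-i}$ and $1=\beta\sum q_i\lambda^{-i}<1$, a contradiction. If the limit inferior were $\lambda<1$, the same argument would give $1=\beta\sum q_i\lambda^{-i}=\infty$. So $z_j\equiv1$ and $\omega'=\omega$, and all claims follow.
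\end{proof}

In particular $\gamma\tau_n\sim\log n$. By the Borel--Cantelli lemma $\xi_n^*\le C\sqrt n\le Ce^{3\gamma\tau_n/4}$. So, almost surely on survival, for all $n$ and $t\ge\tau_n$,
\begin{equation}\label{single}
Z_n(t)\le Ce^{\bar r_nt},\qquad Z_n(t)=\xi_ne^{r_n(t-\tau_n)}+O(e^{7\gamma t/8}).
\end{equation}
A family of size $e^{\gamma t-o(t)}$ must therefore have fitness $a-o(1)$.

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}

Tightness comes from an adaptation of the argument of Dekking and Host \cite{DH}.

\begin{lemma}\label{LDH}
Let $U(t)=M(t)$ or, in the continuous model, $U(t)=\max_{n\le M(t)}e^{r_n(t-\tau_n)}$. There is a deterministic $q(t)=e^{\gamma t+o(t)}$ such that $\log(U(t)/q(t))$ is tight on survival.
\end{lemma}

\begin{proof}
Choose $q(t)$ with $\P(U(t)>q(t))\le p_s/2\le\P(U(t)\ge q(t))$. We have $\log U(t)\sim\gamma t$ on survival, and $U$ is bounded on extinction. Hence $\log q(t)\sim\gamma t$.

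On survival some family has infinitely many slots. Given $k$ and $\eps<p_s/4$, we can therefore find $S$ and $u$ such that, with probability at least $p_s-\eps$, the set $\cC_S$ contains $k$ slots before time $u$. For these slots $U(t+u)\ge U^{(i)}(t)$. Also $U(t+u)\le2e^{\gamma u}U(t)$ for large $t$. So, for any deterministic $x=x(t)$,
$$\P\big(2e^{\gamma u}U(t)\ge x\big)+o(1)\ge(p_s-\eps)\Big(1-\big(1-\P(U(t)\ge x)\big)^k\Big).$$
The choice $x=q(t)$ gives tightness from below. For $x=4e^{\gamma u}q(t)$ the left side is at most $p_s/2+o(1)$, which forces $\P(U(t)\ge x)\le2/k$ for large $t$.
\end{proof}

The next lemma is the main step. It shows that the randomness of a tight additive functional comes from the early history of the process. Passing to weak limits and using the equation they satisfy goes back to the Malthusian theory \cite{Cohn}. Here the condensate takes over the role of the Malthusian parameter.

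\begin{lemma}\label{Lcomp}
Let $\rho_t$ be deterministic measures on $[0,\infty)$ with total mass tending to zero, and suppose that $\Phi_t=\int M(s)\,\rho_t(ds)$ is tight as $t\to\infty$. Then every sequence of times tending to infinity has a subsequence along which $\Phi_t$ converges almost surely. The limit satisfies $W=\sum_{i\in\cC_S}e^{-\gamma\tau^{(i)}}W^{(i)}$ for every $S$.
\end{lemma}

\begin{proof}
We restrict $t$ to a subsequence along which $\Phi_t$ converges in law, to $V$ say. Put $\Phi_t(u)=\int M(s-u)\,\rho_t(ds)$, with $M=0$ at negative times. By Lemma~\ref{Lmacro}, for $u\in\T$,
\begin{equation}\label{shift}
\Phi_t(u)=e^{-\gamma u}\Phi_t+o(1+\Phi_t)\quad\text{almost surely.}
\end{equation}

\emph{Step 1: late clans are negligible.} Let $0<\lambda<\gamma$. With probability bounded below uniformly in large $u$, the first family has $k=\lceil e^{\lambda u}\rceil$ slots by time $u$. Then $\Phi_t$ is at least a sum of $k$ independent copies of $\min\{\Phi_t(u),1\}$. The variance of this sum is at most its mean, so the tightness of $\Phi_t$ bounds the mean. Hence, uniformly in $t$,
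\begin{equation}\label{late}
\E\min\{\Phi_t(u),1\}\le C_\lambda e^{-\lambda u}.
\end{equation}
The slots in $\cC_S$ belong to finitely many families, each of rate below $\gamma$. So $\sum_{i\in\cC_S}e^{-\lambda\tau^{(i)}}<\infty$ for some $\cG_{M(S)}$-measurable $\lambda<\gamma$. By \eqref{shift} and \eqref{late} we may pass to the limit term by term in
\begin{equation}\label{decomp}
\Phi_t=\sum_{i\in\cC_S}\Phi_t^{(i)}(\tau^{(i)})+o(1).
\end{equation}
Thus the conditional law of $\Phi_t$ given $\cG_{M(S)}$ converges to that of
$$\Sigma_S=\sum_{i\in\cC_S}e^{-\gamma\tau^{(i)}}V_i,$$
where the $V_i$ are independent copies of $V$, independent of the process. In particular $\Sigma_S$ has the law of $V$ for every $S$.
\smallskip

\emph{Step 2: the largest term of $\Sigma_S$ tends to zero in probability as $S\to\infty$.} Fix an integer $J\ge4/\gamma$, and call an individual alive at time $S$ \emph{fast} if its rate is at least $\gamma-1/J$. Every slot in $\cC_S$ descends without mutation from one individual alive at time $S$. Let $N(z)$ count the terms of $\Sigma_S$ exceeding $z$, and let $N^+(z)$ count those among them that come from fast individuals. Write $\alpha(z)$ and $\alpha^+(z)$ for their expectations given the process up to time $S$.

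An individual of rate $r$ contributes
$$\kappa_r\int_{u>0} e^{ru}\,\P\big(V>ze^{\gamma(S+u)}\big)\,du$$
to $\alpha(z)$. In the continuous model $\kappa_r=\beta r/\gamma$. In the discrete model $\kappa_r=\beta/(1-\beta)$ and $du$ is counting measure. This contribution is finite by \eqref{late} and increases with $r$. By Lemma~\ref{Lmacro}, on survival at least a proportion $\omega/2$ of the individuals are fast once $S$ is large. This fact and a shift of the variable $u$ give
\begin{equation}\label{alpha}
\alpha(z)\le\tfrac2\omega\,\alpha^+(z)\ \text{ for large $S$},\qquad \alpha^+(ze^{-\gamma j})\ge e^{\gamma j-1}\alpha^+(z)\ \text{ for }j=0,\dots,J.
\end{equation}

If the contribution of one fast individual to $N^+(z)$ has mean $x$, then its second moment is at most $C(x+x^2)$. Indeed, its compensator is a weighted sum or integral of the sizes of a single family, and so has $L^2$-norm at most $Cx$ by Lemma~\ref{Lfam}. The remaining martingale has variance at most $Cx$. By independence, the conditional second moment of $N^+(z)$ is at most $C(\alpha^+(z)+\alpha^+(z)^2)$. Now
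$$\Sigma_S\ge(1-e^{-\gamma})\sum_{j=0}^Jze^{-\gamma j}N^+(ze^{-\gamma j}).$$
On $\{\alpha^+(z)\ge\eps\}$ the right side has conditional mean at least $cz\eps J$, by \eqref{alpha}. Its conditional $L^2$-norm is at most $C_\eps$ times its mean, by Minkowski's inequality. These constants do not depend on $J$. The Paley--Zygmund inequality yields
$$\limsup_{S\to\infty}\P\big(\alpha(z)\ge2\eps/\omega\big)\le 4C_\eps^2\,\P(V\ge cz\eps J/2).$$
Letting $J\to\infty$ shows that $\alpha(z)\to0$, and hence $N(z)\to0$, in probability.
\smallskip

\emph{Step 3: conclusion.} By Step~2 there are $\eps_S\to0$ such that, with probability tending to one, $\Sigma_S$ is unchanged when its terms are truncated at $\eps_S$. Let $e_S$ be the mean of the truncated sum given $\cG_{M(S)}$. Its conditional variance is at most $\eps_Se_S$. Since $\Sigma_S$ is tight, so is $e_S$, and $\Sigma_S-e_S\to0$ in probability. By Step~1,
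$$\limsup_t\P(|\Phi_t-e_S|\ge\eps)\le\P(|\Sigma_S-e_S|\ge\eps)\longrightarrow0\quad\text{as }S\to\infty.$$
So $\Phi_t$ is Cauchy in probability, and converges almost surely along a further subsequence. The equation for $W$ follows from \eqref{shift}, \eqref{late} and \eqref{decomp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $q$ from Lemma~\ref{LDH} for $U=M$. By Lemma~\ref{Lmacro} and \eqref{defb}, the ratio $b(t)/q(t)$ is bounded away from zero and infinity. Apply Lemma~\ref{Lcomp} with $\rho_t$ the point mass of weight $1/b(t)$ at $t$, and use that $X/M$ converges to a constant. The limit is positive on survival by Lemma~\ref{LDH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $L=L(t)$ be the function $q$ from the second case of Lemma~\ref{LDH}, and let $\nu$ be the law of $r_1$. Let $N_t(x)$ count the families $n\le M(t)$ with $e^{r_n(t-\tau_n)}\ge x$. Its total compensator in the filtration $(\cG_n)$ is
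$$A_t(x)=\sum_{n\le M(t)}\nu\{r\colon e^{r(t-\tau_n)}\ge x\},\qquad\text{which equals }\int M\Big(t-\frac{\log x}r\Big)\nu(dr)\text{ for }x\ge1.$$
If $x=e^{\gamma t+o(t)}$, only rates $r=\gamma-o(1)$ contribute, and these have $\nu$-mass $o(1)$. So Lemma~\ref{Lmacro} gives, almost surely, for each fixed $k>0$,
\begin{equation}\label{scale}
A_t(L/k)=kA_t(L)+o(1+A_t(L)).
\end{equation}
It also gives $M(s+u)\le Ce^{2\gamma u}(1+M(s))$ for $s\in\R$ and $u\ge0$, whence
\begin{equation}\label{dom}
A_t(L/k)\le Ck^3(1+A_t(L))\quad\text{for }1\le k\le t^3.
\end{equation}
By optional stopping, $\P(N_t(x)\ge1,A_t(x)\le\eps)\le\eps$ and $\P(N_t(x)=0,A_t(x)\ge k)\le e^{-k}$. With Lemma~\ref{LDH} and \eqref{scale} this shows that $\log A_t(L)$ is tight. By Lemma~\ref{Lcomp}, every sequence of times has a subsequence along which $A_t(L)$ converges almost surely to some $A\in(0,\infty)$. We work along such a subsequence.
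\smallskip

Given $r_n$ and $\tau_n\le t$, the size $Z_n(t)$ is geometric with mean $x=e^{r_n(t-\tau_n)}$. It can be coupled with a standard exponential $\zeta$ so that $\zeta(x-1)\le Z_n(t)\le\zeta x+1$. We integrate over $\zeta$, using \eqref{scale} and \eqref{dom} for $\zeta\le t^2$, and $A_t\le M(t)$ otherwise. This gives, for $z>0$,
$$\sum_n\P\big(Z_n(t)>zL\,\big|\,\cG_{n-1}\big)\longrightarrow\int_0^\infty e^{-\zeta}\frac{\zeta A}z\,d\zeta=\frac Az.$$
Each summand is at most $\P(Z_1(t)>zL)$, which tends to zero.

Let $\phi\ge0$ be a step function vanishing near zero, and put $\phi_n=\phi(Z_n(t)/L)$ and $p_n=\E[1-e^{-\phi_n}\,|\,\cG_{n-1}]$. Then $\sum p_n\to\Lambda:=A\int(1-e^{-\phi(z)})z^{-2}dz$. Choose $k$ and a bounded $\cG_k$-measurable $\Lambda'\ge0$ with $\P(|\Lambda-\Lambda'|>\eps)\le\eps$. Stop the martingale
$$e^{-\Lambda'}\prod_{k<n\le N}\frac{e^{-\phi_n}}{1-p_n},\qquad N\ge k,$$
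just before $\sum_{k<n\le N}p_n$ exceeds $\Lambda'+1$. For large $t$ it is then bounded by $e^2$. On $\{|\Lambda-\Lambda'|\le\eps\}$ its final value is $\exp(-\sum_n\phi_n+\Lambda-\Lambda'+o(1))$. Taking expectations and letting $\eps\to0$ gives $\E e^{-\sum\phi_n}\to\E e^{-\Lambda}$.

So the points $Z_n(t)/L$ converge in law on $(0,\infty]$ to a Poisson process with random intensity $Az^{-2}dz$, that is, to $(A/\Gamma_k)_{k\ge1}$. The ratios of these points do not depend on $A$, nor therefore on the subsequence.

The tree with $N$ vertices is the state at time $\tau_N$. By Lemmas~\ref{Lmacro} and~\ref{LDH} there are deterministic $t_N$ such that $\tau_N-t_N$ is tight. By \eqref{single}, during a bounded time interval all families of size $e^{\gamma t-o(t)}$ are multiplied by asymptotically the same factor. The result at time $\tau_N$ thus follows from that at time $t_N$.
\end{proof}

\section{The location of the condensate}

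From now on we assume {\bf(G)}. Put $\chi(y)=yr'(y)$. In both models {\bf(G)} translates into
$$-yr''(y)/r'(y)\to\varkappa,\qquad\chi(y)\log y\to0.$$
So $r'$ varies regularly with index $-\varkappa$; we use the basic theory \cite{BGT} freely. We take $y_*$ so large that $r\ge\frac34\gamma$, $\chi\le\gamma/20$ and $-yr''/r'\ge\frac34$ on $[y_*,\infty)$. Note that
\begin{equation}\label{gap}
r(2y)-r(y)\ge cy^{-\varkappa}\quad\text{for }y\ge y_*.
\end{equation}

\subsection{The deterministic growth curve}

Define
$$\delta(x)=\frac{r(x)}{r(\sigma(x))}-1,\qquad \delta_t=\delta(y_t),\qquad w_t=\sqrt{y_t/\varkappa},\qquad \ell_t=\frac1{r'(y_t)w_t},$$
$$E_t(x,y)=x-y+r(y)\big(t-T(x)+T(y_*)\big)-H(t),\qquad I_t(y)=-E_t(y,y).$$
Roughly, $e^{E_t(x,y)}$ is the share at time $t$ of the families of level $y$ born around time $T(x)$. We have
\begin{equation}\label{E}
E_t(x,y)=-I_t(y)-\int_y^x\Big(\frac{r(y)}{r(\sigma(z))}-1\Big)dz,\qquad E_t(H(t),y)\le C-y.
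\end{equation}
In particular $E_t$ is convex and $\frac13$-Lipschitz in $x$.

\begin{lemma}\label{Ldet}\
\begin{itemize}
\item[(a)] $F$ is well defined, continuous and piecewise $C^1$, with $F(y)\ge15y$ and $yF'/F\ge\frac12$. Moreover $yF'/F\to\varkappa$ and $F\sim\gamma/r'$. Hence $\sigma$ varies regularly with index $1/\varkappa$, and
$$\gamma\sigma(x)/x\sim\chi(\sigma(x))=o(1/\log x),\qquad r'(y_t)\sim1/t,\qquad H'(t)=r(y_t),\qquad H''(t)\sim\ell_t^{-2}.$$
\item[(b)] For large $x$ we have $\delta(x)\ge c\sigma(x)/x$, and for $y,z\in[x/2,2x]$
$$\frac{r(y)}{r(\sigma(z))}-1=\delta(x)\Big(1+O\Big(\frac{|y-x|+|z-x|}x\Big)\Big).$$
\item[(c)] $T(F(y))=T(y)-T(y_*)+F(y)/r(y)$ for $y\ge y_*$.
\item[(d)] For large $t$ and all $y\ge y_*$ we have $I_t(y)\ge c\min\{|y-y_t|,(y-y_t)^2/y_t\}$. If $y/y_t\to1$, then $I_t(y)=(1+o(1))(y-y_t)^2/(2w_t^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Wherever it is defined, $F(y)/y\ge r(y)/\chi(y)\ge15$, and
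$$\frac{yF'(y)}{F(y)}=\frac{2\chi(y)}{r(y)}-\frac{yr''(y)}{r'(y)}-\frac{\chi(\sigma(y))}{r(\sigma(y))}\,\frac{y\sigma'(y)}{\sigma(y)}.$$
If $0\le y\sigma'/\sigma\le2$ on $[y_*,x]$, then $yF'/F\ge\frac12$ there. So $\sigma$ extends to $[y_*,F(x)]$ with the same bounds. Induction defines both functions, and the formula gives $yF'/F\to\varkappa$. The rest follows from $H(t)=F(y_t)\sim\gamma t$.

(b) The interval $[\sigma(x),x]$ contains $[x/2,x]$ and $[\sigma(x),2\sigma(x)]$, so $\delta(x)\ge c\max\{\chi(x),\chi(\sigma(x))\}$. On $[x/2,2x]$ the derivatives of $r$ and $r\circ\sigma$ are $O(\chi(x)/x)$ and $O(\chi(\sigma(x))/x)$.

(c) The two sides agree at $y_*$ and have the same derivative by \eqref{defF}.

(d) By (c), $I_t(y_t)=0$. Differentiating $I_t/r$ gives
$$I_t(y)=r(y)\int_{y_t}^y\frac{1-F(y_t)/F(z)}{r(\sigma(z))}\,dz,$$
and both claims follow from (a).
\end{proof}

\subsection{Almost sure bounds}

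Everything in this subsection holds almost surely on survival. Let $Y_n=m(f_n)$, so that $\P(Y_n>y)=e^{-y}$ for $y\ge y_*$. Put $\tau(x)=\tau_{\lceil e^x\rceil}$ and $D(x)=\tau(x)-T(x)$. By Lemma~\ref{Lmacro} we have $e^x\le M(\tau(x))\le Ce^x$ and $\tau(x+1)-\tau(x)\le C$, and each unit time interval contains $\tau(j)$ for at most $C$ integers $j$.

For integers $j\ge0$ and $k\ge y_*$, the \emph{box} $(j,k)$ consists of the families with $\lfloor\log n\rfloor=j$ and $\max\{\lceil Y_n\rceil,y_*\}=k$. Its \emph{weight} $\cZ_{jk}(t)$ is the sum of $\xi_n^*e^{\bar r_n(t-\tau_n)}$ over its members born by time~$t$. By Lemma~\ref{Lfam} the weight bounds their total size.

\begin{lemma}\label{Lcount}
The sum of $\xi_n^*$ over the box $(j,k)$ is at most $Ck^2e^{j-k}$. In particular, nonempty boxes satisfy $j\ge k-2\log k-C$, and
\begin{equation}\label{box}
\cZ_{jk}(t)\le Ck^2\exp\big(j-k+r(k)(t-\tau(j))\big)\mathbf 1\{\tau(j)\le t\}.
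\end{equation}
For every large $y$ there is a steady family $n\le ye^y$ with $Y_n\ge y$. It is born by time $\tau(y)+C\log y$.
\end{lemma}

\begin{proof}
For nonnegative i.i.d.\ variables $V_n$, the maximal inequality states that $\P(\sup_NN^{-1}\sum_{n\le N}V_n>x)\le\E V_1/x$. Apply it to $V_n=\xi_n^*\mathbf1\{\max\{\lceil Y_n\rceil,y_*\}=k\}$ with $x=k^2e^{-k}$, and use the Borel--Cantelli lemma. For the last claim, the probability that none of the first $ke^k/10$ histories is steady with level above $k$ is at most $e^{-ck}$. Take $k=\lceil y\rceil$.
\end{proof}

\begin{lemma}\label{LD}
$D(x)=O(\log^2x)$. Consequently Theorem~\ref{T4}(a) holds.
\end{lemma}

\begin{proof}
The steady family for $y=\sigma(x)$ and the bound $M\ge cX$ give $\tau(x)\le\tau(y)+x/r(y)+C\log x$. By Lemma~\ref{Ldet}(c) this says $D(x)\le D(\sigma(x))+C\log x$. Iterating gives $D(x)\le C\log^2x$.

For the lower bound put $g(x)=10\gamma^{-1}\log^2(x+1)$, and suppose that $D+g$ is unbounded below on the integers. Then there are arbitrarily large integers $x$ with $D(j)\ge D(x)+g(x)-g(j)$ for all integers $j\le x$. Put $t=\tau(x)$. By \eqref{box}, for $j\le x$,
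$$e^{-x}\cZ_{jk}(t)\le Ck^2\exp\big(E_{T(x)}(j,k)-\tfrac34\gamma(g(x)-g(j))\big).$$
Only boundedly many $j>x$ contribute, and for these $e^{-x}\cZ_{jk}(t)\le Ck^2e^{-k}$. Only $k\le2x$ contribute. We split the nonempty boxes with $j\le x$ into four groups and use \eqref{E}.
\begin{itemize}
\item $j\le x/2$. Convexity on $[k,x]$ and the Lipschitz bound give $E_{T(x)}(j,k)\le C+\log x$. As $\frac34\gamma(g(x)-g(j))\ge7\log x$, these boxes contribute $O(x^{-2})$ in total.
\item $j>x/2$ and $k\le\log^2x$. Here $\sigma(z)\ge2k$ for $z\ge j$, so $E_{T(x)}(j,k)\le C-k-ck^{-\varkappa}(x-j)$ by \eqref{gap}. The sum over $j$ is at most $Ck^{2+\varkappa}e^{-k}$.
\item $j>x/2$ and $\log^2x<k\le x/4$. Convexity gives $E_{T(x)}(j,k)\le C-k/4$.
\item $j>x/2$ and $k>x/4$. The integrand in \eqref{E} is $o(1)$ on $[x/2,x]$, so $E_{T(x)}(j,k)\le-k+o(x)$.
\end{itemize}
Put $\eps(k_0)=\sum_{k>k_0}k^{2+\varkappa}e^{-k}$. We have shown that at most $(C\eps(k_0)+o(1))e^x$ individuals at time $t$ have level above $k_0$. By Lemma~\ref{Lmacro} there are at least $(\omega-o(1))X(t)\ge ce^x$ of them. As $c$ and $C$ do not depend on $k_0$, this is a contradiction for large $k_0$.
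\end{proof}

\noindent{\bf Definition.} Let $\eta=3/(4\varkappa)$. Family $n$ is a \emph{pioneer} if $Y_n>y_*$ and $|\log n-Y_n|\le Y_n^{1-\eta}$. For all real $t$, and all pioneers whether already born or not, put
$$P_n(t)=\xi_ne^{r_n(t-\tau_n)},\qquad P(t)=\sum_{n\text{ pioneer}}P_n(t),\qquad\pi_t(n)=P_n(t)/P(t).$$
The point of this definition is that $\log P$ is smooth, increasing and convex. We write $\lceil s\rceil_\T$ for $s$ rounded up to $\T$.

\begin{lemma}\label{Lstruct}\
\begin{itemize}
\item[(a)] $P(t)\sim\omega X(t)$ as $t\to\infty$ in $\T$.
\item[(b)] Let $\cV_t$ be the set of pioneers with $|Y_n-y_t|\le C_0\sqrt{y_t\log t}$. If $C_0$ is large enough, then $\pi_t(\cV_t)=1-O(t^{-2})$.
\item[(c)] For $t\in\T$, the sum of $|Z_n(t)-P_n(t)|$ over all pioneers is $O(t^{-2}P(t))$. So is the sum of $Z_n(t)$ over all other families with $t-\tau_n>t^{1/4}$. The same holds for $K_n$ in place of $Z_n$.
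\item[(d)] There is a random $C^1$ function $\Delta$ with $\Delta(x)=O(\log^2x)$ and $\Delta'(x)=o(\min\{x^{-1/2},\delta(x)\})$ such that
$$\tau_n=\big\lceil T(\log n)+\Delta(\log n)+o(1)\big\rceil_\T.$$
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: crude bounds.} The pioneers with $\lfloor\log n\rfloor=j$ have level at least $j/2$, so their $\xi_n$ sum to at most $Cj^2e^{j/2}$. If $\tau_n>t$, then $e^{r_n(t-\tau_n)}\le\min\{1,e^{\gamma t-j+o(j)}\}$. Hence $P$ is finite, and unborn pioneers contribute at most $e^{\gamma t/2+o(t)}$, which will be negligible. The steady families of Lemma~\ref{Lcount} are pioneers, so
\begin{equation}\label{Plow}
\log P(t)\ge r(y)(t-\tau(y))-C\log y\quad\text{for large }y\le\gamma t/2.
\end{equation}
Combining the case $y=y_t$ with \eqref{box} and Lemma~\ref{LD} gives
\begin{equation}\label{ratio}
\log\frac{\cZ_{jk}(t)}{P(t)}\le E_t(j,k)+r(y_t)D(y_t)-r(k)D(j)+C\log t\le E_t(j,k)+C\log^2t.
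\end{equation}
Only $O(t^2)$ boxes have positive weight, and these satisfy $j\le H(t)+C\log^2t$.

Suppose that $k>\log^3t$ and the box contains a non-pioneer. Then $j\ge j_0:=k+\frac12k^{1-\eta}$ by Lemma~\ref{Lcount}. By Lemma~\ref{Ldet}, treating $k\le y_t/2$ and $k>y_t/2$ separately,
$$E_t(j_0,k)\le-I_t(k)-c\sigma(k)k^{-\eta}\le-t^c.$$
Convexity and \eqref{E} now give $E_t(j,k)\le-\log^3t+C\log^2t$. These boxes have total weight $O(t^{-2}P(t))$.

If the box contains a pioneer, then $j\le2k\le F(k)$, and so $E_t(j,k)\le-I_t(k)+C\log t$. By Lemma~\ref{Ldet}(d), the pioneers with $|Y_n-y_t|>C\sqrt{y_t}\log t$ have total weight $O(t^{-2}P(t))$ for large~$C$. The remaining pioneers have age at least $t/2$ and total weight at most $e^{C\log^2t}P(t)$. So Lemma~\ref{Lfam} gives the first claim of (c). Since $(\log P)'(t)$ is the mean of $r_n$ under $\pi_t$, we also obtain
\begin{equation}\label{slope}
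(\log P)'(t)=H'(t)+O\big(t^{-1}\sqrt{y_t}\,\log t\big).
\end{equation}

\emph{Step 2: low levels.} Let $k\le\log^3t$ and $0\le s<t$. By convexity, \eqref{Plow} with $y=4\log^3t$, and \eqref{gap},
$$\frac{\log P(t)-\log P(s)}{t-s}\ge\frac{\log P(t)-\log P(0)}t\ge r(y)-\frac{Cy}t\ge r(2k).$$
Put $\varrho(t)=\sup_{s\le t}M(s)/P(s)$, the supremum being over $s\in\T$. Inserting $e^j\le M(\tau(j))\le\varrho(t)P(\tau(j))$ in \eqref{box} gives
\begin{equation}\label{low}
\cZ_{jk}(t)\le Ck^2e^{-k}\exp\big(-ck^{-\varkappa}(t-\tau(j))\big)\varrho(t)P(t).
\end{equation}
Together with Step~1, this shows that the number of individuals of level above $k_0$ lies between $(1-o(1))P(t)$ and $(1+o(1)+C\eps(k_0)\varrho(t))P(t)$. This number is at least $cM(t)$. For large $k_0$ and $t$ we get $M(t)/P(t)\le C+\varrho(t)/2$, so $\varrho$ is bounded. Letting $k_0\to\infty$ and using Lemma~\ref{Lmacro} proves (a). Summing \eqref{low} over $t-\tau(j)>t^{1/4}$ completes the proof of (c).
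\smallskip

\emph{Step 3: sharper bounds.} By (a), $M(t)\sim c_1P(t)$ along $\T$ for a constant $c_1$. Define $\Delta$ by $c_1P(T(x)+\Delta(x))=e^x$. Since $(\log P)'\to\gamma$, the formula for $\tau_n$ follows, and $\Delta=D+O(1)$. Moreover
$$\Delta'(x)=\frac1{(\log P)'(T(x)+\Delta(x))}-\frac1{H'(T(x))}=O\big(x^{-1}\sqrt{\sigma(x)}\,\log x\big)$$
by \eqref{slope}. By Lemma~\ref{Ldet} this is $o(\delta(x))$ and $o(\sqrt{(\log x)/x})$.

Consider a box that contains a pioneer and has $z=(k-y_t)/w_t=O(\log t)$. Then $(r(k)-r(y_t))D(y_t)=o(1)$. The first inequality in \eqref{ratio} now gives
$$\log\frac{\cZ_{jk}(t)}{P(t)}\le C\log t-cz^2-\tfrac12\delta_t|j-k|+o\big(|z|\sqrt{\log t}+\delta_t|j-k|\big).$$
This proves (b). By (b) we may replace $\log t$ by $\sqrt{\log t}$ in \eqref{slope}. Then $\Delta'(x)=O(x^{-1}\sqrt{\sigma(x)\log x})=o(x^{-1/2})$, which completes (d).
\end{proof}

The pioneers thus make up the entire atom in Lemma~\ref{Lmacro}. For any function $f(t)\to a$,
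\begin{equation}\label{Psi}
\Psi(f(t),t)=1-\omega+\omega\,\pi_t\{n\colon f_n\le f(t)\}+o(1).
\end{equation}

\section{The empirical fitness distribution}

\subsection{A sum of independent terms}

We first replace the birth times $\tau_n$ by $T(\log n)$. Abbreviate $\delta=\delta_t$ and $w=w_t$, and put
$$z_n=\frac{Y_n-y_t}w,\qquad u_n=\log n-Y_n+\log w,$$
$$B_n=w^{-1-\delta}\exp\big(r_n(t-T(\log n)+T(y_*))-H(t)\big).$$
Let $\cW_t$ be the set of pioneers with $|z_n|\le\log t$. For $n\in\cW_t$, both $Y_n$ and $\log n$ equal $y_t(1+O(t^{-c}))$. So \eqref{E} and Lemma~\ref{Ldet}(b),(d) give, with uniform deterministic errors,
\begin{equation}\label{B}
\log B_n=-\tfrac12z_n^2-u_n-\delta u_n+o(1+z_n^2+\delta|u_n|).
\end{equation}
Define a random measure $Q_t$ on $\R^2\times\R/\Z$ by
$$Q_t(\phi)=\frac\delta{\sqrt{2\pi}}\sum_{n\in\cW_t}\xi_nB_n\,\phi\big(z_n,\delta u_n,T(\log n)\bmod1\big).$$
The $n$th term depends only on the $n$th history, so the terms are independent. Let $Q$ be the product of the standard normal, the standard exponential and the uniform law. Put $\Theta(z,h)=\exp(z^2/8+|h|/4)$.

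\begin{lemma}\label{LQ}
If $\phi$ is continuous and $\phi/\Theta$ is bounded, then $\P(|Q_t(\phi)-Q(\phi)|>\eps)=O(\delta_t)$ for every $\eps>0$.
\end{lemma}

\begin{proof}
The interval $[\log n,\log(n+1))$ has mass one under $e^xdx$, and $Y_n$ has density $e^{-y}$ above $y_*$. Hence the points $(z_n,u_n)$ have mean measure $e^u\,dz\,du$, up to a displacement of $u$ by $o(1)$ that is absorbed in \eqref{B}.

Discard the terms with $u_n<u_0(z_n)$, where $u_0(z)=\log\delta-z^2/8$. The expected number of such terms is $O(\delta)$. By \eqref{B} and Lemma~\ref{Lfam}, the variance of the remaining sum is at most
$$C\delta^2\int\!\!\int_{u_0(z)}^\infty e^{-z^2/2-u+3\delta|u|}\,du\,dz\le C\delta^2\int e^{-z^2/2+(1+3\delta)|u_0(z)|}\,dz=O(\delta).$$
With $h=\delta u$, its mean is
$$\frac1{\sqrt{2\pi}}\iint e^{-z^2/2-h+o(1+z^2+|h|)}\,\phi\big(z,h,T(y_t+wz+h/\delta-\log w)+o(1)\big)\,dh\,dz,$$
taken over the part of $\{h\ge\delta u_0(z)\}$ that corresponds to $\cW_t$. This domain converges to $\{h\ge0\}$, because $\delta y_t^{1-\eta}\to\infty$ by Lemma~\ref{Ldet}(b). On it the integrand is bounded in absolute value by $Ce^{-z^2/4-|h|/2}$. The third argument of $\phi$ moves with $h$ at speed $(1+o(1))/(\gamma\delta)$, and so becomes equidistributed modulo one. The mean therefore tends to $Q(\phi)$, and Chebyshev's inequality finishes the proof.
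\end{proof}

We now restore the true birth times. Let $\psi(s)=e^{-\gamma(\lceil s\rceil-s)}$ in the discrete model and $\psi\equiv1$ in the continuous model. We have $|\log n-y_t|\le w|z_n|+|u_n|+\log w$. So Lemma~\ref{Lstruct}(d) gives, almost surely on survival and uniformly in $n\in\cW_t$,
\begin{equation}\label{PB}
P_n(t)=J_t\,\xi_nB_n\,\psi\big(T(\log n)+\Delta(y_t)+e_n\big)e^{e_n'},\qquad e_n,e_n'=o(1+|z_n|+\delta|u_n|).
\end{equation}
Here $J_t=w^{1+\delta}\exp(H(t)-r(y_t)(\Delta(y_t)+T(y_*)))$ does not depend on $n$.

\begin{lemma}\label{Lflat}
Let $R=\log P-H$. Suppose that $t_i\to\infty$ and $\sum_i\delta_{t_i}<\infty$. Then, almost surely on survival, along this sequence
\begin{equation}\label{flat}
\sup_{|\lambda|\le k}|R(t+\lambda\ell_t)-R(t)|\longrightarrow0\quad\text{for every }k.
\end{equation}
Consequently \eqref{flat} holds in probability on survival as $t\to\infty$.
\end{lemma}

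\begin{proof}
By Lemma~\ref{LQ} and the Borel--Cantelli lemma, the finite measures $\Theta Q_{t_i}$ converge weakly to $\Theta Q$ almost surely. Fix $\lambda$. We have $y_{t+\lambda\ell_t}=y_t+O(w)$, so $\cV_{t+\lambda\ell_t}\subset\cW_t$ for large $t$. On $\cW_t$ we have $\ell_t(r_n-r(y_t))=(1+o(1))z_n$. Lemma~\ref{Lstruct}(b) and \eqref{PB} give, along the sequence,
$$e^{-\lambda\ell_tr(y_t)}P(t+\lambda\ell_t)\sim\sum_{n\in\cW_t}P_n(t)e^{(\lambda+o(1))z_n}\sim\frac{\sqrt{2\pi}J_t}\delta\,e^{\lambda^2/2}\int_0^1\psi(s)\,ds.$$
For the last step, pass to subsequences along which $\Delta(y_t)$ converges modulo one. The integrands are uniformly $o(\Theta)$ at infinity, and the discontinuity of $\psi$ is a $Q$-null set.

Hence $\log P(t+\lambda\ell_t)-\log P(t)-\lambda\ell_tr(y_t)\to\lambda^2/2$. By convexity this is locally uniform in~$\lambda$. The same holds for $H$ in place of $\log P$, by Lemma~\ref{Ldet}(a). This proves \eqref{flat}. As $\delta_t\to0$, every sequence has a subsequence with $\sum\delta_{t_i}<\infty$, which gives the last claim.
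\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

The function $(m^{-1})'$ varies regularly, and $\s(t)\sim(m^{-1})'(y_t)w_t$ by {\bf(G)}. So $\s(t)/(a-v(t))=O(1/w_t)$.

Suppose that \eqref{flat} holds along a sequence of times. The moment generating function of $\ell_t(r_n-r(y_t))$ under $\pi_t$ is $e^{-\lambda\ell_tr(y_t)}P(t+\lambda\ell_t)/P(t)$, and it then tends to $e^{\lambda^2/2}$. Hence $z_n$ and $(f_n-v(t))/\s(t)$ are asymptotically standard normal under $\pi_t$. By \eqref{Psi}, \eqref{wave} holds along that sequence. This proves convergence in probability.
\medskip

For large $i$ choose $t_i\in\T$ with $y_{t_i}=i^2+o(1)$. Then $t_{i+1}-t_i=O(\ell_{t_i})$. We claim that
\begin{equation}\label{test}
\sum_i\delta_{t_i}<\infty\iff\int^\infty\frac{\sigma(x)}{x^{3/2}}\,dx<\infty\iff\int^\infty\frac{dy}{\sqrt{F(y)}}<\infty\iff\int^a\sqrt{m'(f)}\,df<\infty.
\end{equation}
We always have $\delta(x)\ge c\sigma(x)/x$. If $\varkappa=1$, the first two conditions therefore both fail. If $\varkappa>1$, Karamata's theorem gives $\delta(x)\le C\chi(\sigma(x))\le C\sigma(x)/x$, so they are equivalent. The second equivalence is Fubini's theorem. The third follows by substituting $y=m(f)$, since $F(y)$ is comparable to $m'(f)$.
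\medskip

\emph{The convergent case.} By Lemma~\ref{Lflat}, \eqref{flat} holds almost surely along $(t_i)$. Since $t_{i+1}-t_i=O(\ell_{t_i})$, it then holds as $t\to\infty$ without restriction, and so does \eqref{wave}. By \eqref{single}, a family holding a fixed positive proportion of the population has fitness $a-o(1)$. By \eqref{Psi} it would give the law of $f_n$ under $\pi_t$ an atom of mass bounded below, which the Gaussian limit excludes.
\medskip

\emph{The divergent case.} Fix $k>1$. Call family $n$ \emph{special} for $i$ if, at time $t=t_i$,
$$0\le z_n\le\tfrac12,\qquad\log(\delta/k)-1\le u_n\le\log(\delta/k),\qquad\xi_n\ge\tfrac12.$$
For large $i$ such a family lies in $\cW_{t_i}$, and $\xi_nB_n\ge ck/\delta$ by \eqref{B}. The expected number $p_i$ of special families is comparable to $\delta_{t_i}/k$, so $\sum p_i=\infty$ and $p_i\to0$. A special family has $i^2-C\log i\le\log n\le i^2+i$, and these ranges are disjoint for large $i$.

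Let $A_i$ be the event that exactly one family is special for $i$ and that the other terms of $Q_{t_i}(\Theta)$ sum to at most $2Q(\Theta)$. By independence of the histories and Lemma~\ref{LQ}, for large $i\ne j$,
$$\P(A_i)\ge p_i\,\P\big(\text{no family is special for }i,\ Q_{t_i}(\Theta)\le2Q(\Theta)\big)\ge p_i/2,\qquad\P(A_i\cap A_j)\le p_ip_j.$$
The Kochen--Stone lemma \cite{KS} states that, if $\sum\P(A_i)=\infty$, then infinitely many $A_i$ occur with probability at least
$$\limsup_{N\to\infty}\frac{\big(\sum_{i\le N}\P(A_i)\big)^2}{\sum_{i,j\le N}\P(A_i\cap A_j)}.$$
Here this is at least $\frac14$. The event lies in the tail $\sigma$-field of the histories, so it has probability one.

On $A_i$, for large $i$, \eqref{PB} shows that the special family has $\pi_{t_i}(n)\ge1-C/k$, with $C$ independent of $k$. By Lemma~\ref{Lstruct}(a),(c) we get $\limsup Z_{(1)}/X\ge\omega$. The reverse inequality follows from \eqref{single} and Lemma~\ref{Lmacro}. Finally, \eqref{wave} for any $v$ and $\s$ would make the range of $\Psi(\cdot,t)$ asymptotically dense in $[1-\omega,1]$. At the times just found, \eqref{Psi} shows that $\Psi(\cdot,t)$ jumps over most of this interval. \qed

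\section{Proof of Theorem~\ref{T4}}

Part (a) is Lemma~\ref{LD}, so we consider the discrete model. Let $\cG_\infty$ be generated by all histories. It determines all birth times and family sizes, but not which slot gave rise to which family. Given $\cG_\infty$, the matchings between slots and new families are uniform, and independent across generations.

Pick a uniform individual of generation $t$ and follow its ancestral line backwards from family to family. Given $\cG_\infty$ this is a Markov chain. Its first step goes from generation $t$ to family $n$ with probability $Z_n(t)/X(t)$. From a family born in generation $s$, it steps to family $n$ with probability proportional to $K_n(s)$. We call a step from generation $s$ \emph{long} if it goes to a family in $\cV_s$. Put
$$d(x)=x^{-\eta}+\sqrt{(\log x)/x}.$$
By Lemma~\ref{Ldet}(a) and the choice of $\eta$,
\begin{equation}\label{d}
d(F(x))=o(d(x)),\qquad x\,d(x)=o(\ell_{T(x)}).
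\end{equation}

\begin{lemma}\label{Lline}
Almost surely on survival, there is a $C$ such that the following holds for all $t\in\T$ and $j\ge0$ with $x:=\sigma^j(H(t))\ge C$. Given $\cG_\infty$, with probability at least $1-C/x$, the $(j+1)$st long step goes from a generation $s$ to a family $n$ with
$$\Big|\log\frac{H(s)}x\Big|\le Cd(x),\qquad\Big|\log\frac{H(\tau_n)}{\sigma(x)}\Big|\le Cd(\sigma(x)).$$
Given that a long step starts from generation $s$, the law of its target is within $Cs^{-2}$ of $\pi_s$ in total variation.
\end{lemma}

\begin{proof}
Both $X(s)$ and $\sum_nK_n(s)$ are comparable to $P(s)$. By Lemma~\ref{Lstruct}, a step from a large generation $s$ is therefore long with probability at least $c$, and its target then has the stated law. With probability $1-O(s^{-2})$ the step is either long or goes back at most $s^{1/4}$ generations. So, with probability $1-O(1/s)$, one of the next $\log^2s$ steps is long, and the first such step starts in $[s-\sqrt s,s]$. By Lemma~\ref{LD} and the definition of $\cV_s$, a long step from $s$ reaches a family with $|\log(H(\tau_n)/y_s)|\le Cd(y_s)$.

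Put $x_i=\sigma^i(H(t))$ and $e_i=|\log(H(s_i)/x_i)|$, where $s_i$ is the generation from which the $(i+1)$st long step starts. Now $\log\sigma$ is $2$-Lipschitz as a function of $\log x$. Unless one of the above exceptions occurs, we thus have $e_0\le Cd(x_0)$ and $e_{i+1}\le2e_i+Cd(x_{i+1})$. As $d(x_i)\le d(x_{i+1})/4$ by \eqref{d}, induction gives $e_i\le2Cd(x_i)$. The same bound holds for the birth times reached. The exceptional probabilities sum to at most $\sum_{i\le j}C/x_i\le C/x$.
\end{proof}

\emph{Convergence at a fixed phase.} The Lipschitz bound just used and $F(y)\ge15y$ show that $\vartheta(H(t+1))-\vartheta(H(t))\to0$. So for every $\theta\in[0,1)$ there are integer times $t_j\to\infty$ with $\theta(t_j)\to\theta$ in $\R/\Z$. Fix such a sequence and put $x_k=\vartheta^{-1}(\theta+k)$. For each large $k$, the orbit of $H(t_j)$ under $\sigma$ contains a point that tends to $x_k$ as $j\to\infty$.

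Let $S_k=\lfloor T(x_k)/2\rfloor$. Let $\pi_{j,k}$ be the law, given $\cG_\infty$, of the family that contains the ancestor in generation $S_k$ of a uniform individual of generation $t_j$. For any $s$ and $t$,
$$\sum_n\sqrt{\pi_s(n)\pi_t(n)}=\frac{P((s+t)/2)}{\sqrt{P(s)P(t)}}.$$
By Lemma~\ref{Lflat} this tends to one in probability, uniformly over $|s-t|=o(\ell_t)$, so that $\pi_s$ and $\pi_t$ are close in total variation. With Lemma~\ref{Lline} and \eqref{d} we obtain
\begin{equation}\label{forget}
\eps_k:=\limsup_{j\to\infty}\|\pi_{j,k}-\pi_{T(x_k)}\|_{\rm TV}\longrightarrow0\quad\text{in probability on survival, as }k\to\infty.
\end{equation}

Let $W_1$ and $W_2$ be two subsequential limits of $X(t_j)/b(t_j)$, as in Theorem~\ref{T1}, and let $i$ be a slot of the first family. Along the two subsequences, the proportion of the population in the clan of $i$ converges in probability on survival, to
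$$\Pi_1=e^{-\gamma\tau^{(i)}}W_1^{(i)}/W_1\qquad\text{and}\qquad \Pi_2=e^{-\gamma\tau^{(i)}}W_2^{(i)}/W_2.$$
We set all these proportions to zero if the process dies out or the slot does not exist. Let $\mathcal U_k$ be generated by $\cG_\infty$ and the matchings up to generation $S_k$. If $\tau^{(i)}\le S_k$, the conditional expectation of the proportion at time $t_j$, given $\mathcal U_k$, is the $\pi_{j,k}$-mass of the set of families in the clan. So $|\E[\Pi_1-\Pi_2\,|\,\mathcal U_k]|\le2\eps_k$. By \eqref{forget} and martingale convergence, $\Pi_1=\Pi_2$.

Thus $W_1^{(i)}/W_2^{(i)}=W_1/W_2$ whenever the clan of $i$ survives. Two distinct slots have independent clans, so this ratio is deterministic. It equals one, because \eqref{defb} gives $\E[W_l/(W_l+1)]=p_s/2$ for $l=1,2$. By Theorem~\ref{T1}, $X(t_j)/b(t_j)$ therefore converges in probability.

Merging two sequences shows that the limit depends only on $\theta$, and we call it $W(\theta)$. If $\theta_j\to\theta$, choose $t_j\to\infty$ such that $\theta(t_j)-\theta_j\to0$ and $X(t_j)/b(t_j)-W(\theta_j)\to0$ in probability. This shows $W(\theta_j)\to W(\theta)$ in probability. As the circle is compact, $X(t)/b(t)-W(\theta(t))\to0$ in probability.
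\medskip

\emph{Different phases have different limits.} Let $0\le\theta<\theta'<1$, with orbits $x_k<x_k'<x_{k+1}$. Since $yF'/F\ge\frac12$, the gaps between the logarithms of these three points are at least $c2^{-k}$. By \eqref{d}, $d(x_k)=o(2^{-k})$. Put $S=\lfloor T(\sqrt{x_k'x_{k+1}})\rfloor$. Colour a slot in $\cC_S$ red if its family was born before time $T(\sqrt{x_kx_k'})$, and blue otherwise.

Take $k$ large and apply Lemma~\ref{Lline}. At late times of phase close to $\theta$, a typical ancestral line steps from a generation near $T(x_{k+1})$ to a family born near $T(x_k)$. It therefore passes through a red slot. At late times of phase close to $\theta'$, it steps from near $T(x'_{k+1})$ to near $T(x_k')$, and passes through a blue slot. By Fatou's lemma, for large $k$,
$$\E\Big[\sum_{i\text{ blue}}\frac{e^{-\gamma\tau^{(i)}}W^{(i)}(\theta)}{W(\theta)}\,\Big|\,\text{survival}\Big]\le\frac14,\qquad\E\Big[\sum_{i\text{ red}}\frac{e^{-\gamma\tau^{(i)}}W^{(i)}(\theta')}{W(\theta')}\,\Big|\,\text{survival}\Big]\le\frac14.$$
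If $W(\theta')$ were a deterministic multiple of $W(\theta)$, we could replace $\theta'$ by $\theta$ in the second sum. The two sums would then add up to one, by Lemma~\ref{Lcomp}. This is a contradiction.

Finally, suppose that $X(t)/\tilde b(t)$ converged in probability to a finite limit that is not identically zero. Then every $W(\theta)$ would be a deterministic multiple of that limit, which we have just excluded. \qed

\section{Concluding remarks}

The Malthusian theory carries over to the condensation phase only in part. The population size is always a deterministic function times a factor fixed by the early history. For tails of Gumbel type in discrete time, however, this factor depends on the time of observation, because generations of different phase descend from different ancestors. The Gaussian wave conjectured in \cite{PKM} appears for all offspring laws of bounded variance, but whether it is an almost sure limit depends on the tail of the fitness distribution.
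\medskip

Several cases are not covered. We have not treated unbounded fitness distributions or the fittest mutant model of \cite{PKM}. Assumption {\bf(G)} excludes the heaviest tails of Gumbel type, such as $m(f)=|\log(a-f)|^\alpha$ with $\alpha>1$. The heuristics of Section~3 suggest almost sure convergence there, but we have no proof. The proof of Theorem~\ref{T4}(b) uses that mutants of one generation are exchangeable. We expect the statement to hold for the Bianconi--Barab\'asi tree too, where it would mean that the relative sizes of subtrees do not converge. We also do not know for which fitness distributions, if any, the limit in Theorem~\ref{T1} is unique.

\begin{thebibliography}{99}\small
\bibitem{PKTM} S.-C. Park, J. Krug, L. Touzo and P. M\"orters. Branching with selection and mutation I: Mutant fitness of Fr\'echet type. \emph{J. Stat. Phys.} 190, 2023. arXiv:2212.02631.
\bibitem{PKM} S.-C. Park, J. Krug and P. M\"orters. Branching with selection and mutation II: Mutant fitness of Gumbel type. arXiv:2502.14774, 2025.
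\bibitem{DMM} S. Dereich, C. Mailler and P. M\"orters. Nonextensive condensation in reinforced branching processes. \emph{Ann. Appl. Probab.} 27:2539--2568, 2017.
\bibitem{BB} G. Bianconi and A.-L. Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.} 86:5632--5635, 2001.
\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57:365--395, 1981.
\bibitem{Cohn} H. Cohn. A martingale approach to supercritical (CMJ) branching processes. \emph{Ann. Probab.} 13:1179--1191, 1985.
\bibitem{Kingman} J. F. C. Kingman. A simple model for the balance between selection and mutation. \emph{J. Appl. Probab.} 15:1--12, 1978.
\bibitem{BCDR} C. Borgs, J. Chayes, C. Daskalakis and S. Roch. First to market is not everything: an analysis of preferential attachment with fitness. \emph{Proc. 39th ACM STOC}, 135--144, 2007.
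\bibitem{MMS} C. Mailler, P. M\"orters and A. Senkevich. Competing growth processes with random growth rates and random birth times. \emph{Stochastic Process. Appl.} 135:183--227, 2021.
\bibitem{PK} S.-C. Park and J. Krug. Evolution in random fitness landscapes: the infinite sites model. \emph{J. Stat. Mech.} P04014, 2008.
\bibitem{DM} S. Dereich and P. M\"orters. Emergence of condensation in Kingman's model of selection and mutation. \emph{Acta Appl. Math.} 127:17--26, 2013.
\bibitem{Dereich} S. Dereich. Preferential attachment with fitness: unfolding the condensate. \emph{Electron. J. Probab.} 21, 2016.
\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40:2069--2105, 2012.
\bibitem{OR} M. Ortgiese and M. I. Roberts. Intermittency for branching random walk in Pareto environment. \emph{Ann. Probab.} 44:2198--2263, 2016.
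\bibitem{Jagers} P. Jagers. General branching processes as Markov fields. \emph{Stochastic Process. Appl.} 32:183--212, 1989.
\bibitem{DH} F. M. Dekking and B. Host. Limit distributions for minimal displacement of branching random walks. \emph{Probab. Theory Related Fields} 90:403--426, 1991.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{KS} S. Kochen and C. Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.} 8:248--251, 1964.
\end{thebibliography}

\end{document}
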